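\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\integers}{{\mathbb Z}}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\HM}{{\mathcal H}}
\newcommand{\Tan}{{\rm Tan}}
\newcommand{\Nor}{{\rm Nor}}
\newcommand{\Yreg}{Y_{\rm reg}}
\newcommand{\eps}{\varepsilon}

\def\ov{\overline}
\def\Nu{{\rm N}}
\def\Tau{{\rm T}}
\def\Eta{{\rm H}}

\begin{document}

\title{Submetries of Flat Orbifolds and Crystallographic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ratcliffe and Tschantz proved that the geometric fibrations, with connected fibers,
of a compact flat orbifold $E^n/\Gamma$ correspond to the complete normal subgroups of $\Gamma$.
In this paper, we show that these subgroups account for every partition of $E^n/\Gamma$
into connected, closed, equidistant sets.
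No regularity is assumed of the sets or of the quotient space.
We also classify the equidistant partitions whose members are disconnected.

For an arbitrary discrete group $\Gamma$ of isometries of $E^n$,
we prove that every submetry from $E^n/\Gamma$ onto a metric space is a geometric fibration
if and only if $\Gamma$ has rank at least $n-1$.
These results follow from a sharp weak $L^2$ estimate for the curvature of the fibers
of an arbitrary submetry of $E^n$, with a constant that depends only on $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a discrete group of isometries of Euclidean $n$-space $E^n$.
We write $a+A$ for the isometry $x\mapsto a+Ax$.
The orbit space $E^n/\Gamma$ is a flat orbifold, and when it is compact,
$\Gamma$ is called a {\it crystallographic group} or {\it space group}.
The following notion is due to Ratcliffe and Tschantz \cite{R-T}.

\vspace{.15in}
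\noindent{\bf Definition:}
A map $\eta$ from $E^n/\Gamma$ onto a flat $m$-orbifold is a {\it geometric fibration},
with {\it generic fiber} a flat $(n-m)$-orbifold $F$, if over a small ball about each point
of the base, $\eta$ is isometrically equivalent to a projection $(F\times D)/G\to D/G$.
Here $D$ is an open ball in $E^m$, and $G$ is a finite group that acts isometrically on $F$
and effectively and orthogonally on $D$.

\vspace{.15in}

For a normal subgroup $\Nu$ of a space group $\Gamma$, let $V={\rm Span}(\Nu)$
be the span of the vectors $a$ such that $a+I\in\Nu$. One calls $\Nu$ {\it complete} if
$$\Nu=\{a+A\in\Gamma: a\in V\ \hbox{and}\ V^\perp\subseteq{\rm Fix}(A)\}.$$
The main result of \cite{R-T} has two halves.
By Theorem 4 of \cite{R-T}, a complete normal subgroup $\Nu$ determines a geometric fibration
$$\eta_\Nu:E^n/\Gamma\to(E^n/V)/(\Gamma/\Nu),$$
and by Theorem 7 of \cite{R-T}, there are no other geometric fibrations with connected generic fiber.
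The hypothesis of the second half is strong. It says in advance that the base is a flat orbifold
and that the fibers are totally geodesic and parallel.
The later work \cite{B-P,R-T2,R-T3} also starts from such fibers.
We replace this hypothesis by the sole requirement that the fibers be equidistant.

\vspace{.15in}
\noindent{\bf Definition:}
A map $P:X\to Y$ of metric spaces is a {\it submetry} if $P$ maps each open ball $B(x,r)$
onto the open ball $B(P(x),r)$.

\vspace{.15in}

Two sets are {\it equidistant} if the distance to either one is constant on the other.
The partitions of $X$ into closed, pairwise equidistant sets are exactly the partitions
into the fibers of a submetry. Every geometric fibration of $E^n/\Gamma$ is a submetry.
In general, the fibers of a submetry need not be manifolds and need not have the same dimension.
For instance, the distance to any nonempty, closed, nowhere dense, convex set is a submetry $E^n\to[0,\infty)$.

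We prove that if $\Gamma$ is a space group, then every submetry from $E^n/\Gamma$ onto a metric space
is one of the fibrations $\eta_\Nu$ followed by a finite covering of flat orbifolds.
The covering is trivial exactly when the fibers are connected (Theorem \ref{T:space}).
We also determine how far compactness can be relaxed.
Every submetry of $E^n/\Gamma$ is a geometric fibration
if and only if $\Gamma$ contains a free abelian group of rank $n-1$ (Theorem \ref{T:discrete}).
More generally, we determine all the groups of isometries of $E^n$, discrete or not,
that can permute the fibers of a submetry only when these fibers
are unions of parallel planes (Theorem \ref{T:group}).

The source of these results is an estimate in which no group appears.
For a submetry of $E^n$, let $\kappa$ be the function, defined in \S 2,
that measures the second fundamental form of the fibers together with O'Neill's integrability tensor.
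We prove that
$${\rm vol}\{x\in B(p,R):\kappa(x)>\lambda\}\ \leq\ C\,R^{n-2}\lambda^{-2}$$
for all $p$, $R$, and $\lambda$, where $C$ depends only on $n$ (Theorem \ref{T:estimate}).
The distance to an $(n-2)$-plane attains this bound up to the value of $C$.

The closest earlier results on equidistant partitions assume that the fibers are manifolds.
Smooth Riemannian foliations of compact flat manifolds are locally products;
see Walschap \cite{W} and Chapter 4 of Gromoll and Walschap \cite{G-W}.
Lytchak \cite{L1} showed that singular Riemannian foliations of such manifolds have no singular leaves,
and Boltner \cite{Bo} studied equidistant foliations of $E^n$.
Lytchak and Wilking \cite{L-W} proved that if all the fibers of a submetry of $E^n$
are manifolds without boundary, then they are smooth, and the regular fibers have constant focal distances.
In that case Theorem \ref{T:space} is to be expected from \cite{L1,L-W,W}.
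If some fiber is not such a manifold, then the regular fibers are not all of class $C^2$,
by Theorem 1.4 of \cite{L-W}, and focal distances can vary along a fiber.
The structure theory in this generality is due to Kapovitch and Lytchak \cite{K-L}
and Lytchak \cite{L2}, and we rely on it.
Sukhorebska \cite{Su} has classified the submetries of $E^2$,
and so our classification theorems are of interest mainly for $n\geq 3$.

As in the smooth theory, we move a fiber along normal lines and use the fact that
curvature makes its volume grow. As in \cite{K-L,L-W}, we follow only typical trajectories in the base.
The difficulty is that a normal line may stop being normal when it reaches the edge of a fiber.
We show that the normal lines at an edge come in half-circles, along which the Jacobian is the length
of a vector of trigonometric polynomials.
This allows us to turn a line at an edge while keeping the focal points left by earlier turns,
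and while losing only a bounded factor of volume.
Each turn adds a focal point, and so the total loss is bounded.

\section{Submetries of Euclidean Space}

In \S\S 2--5, we fix a submetry $P:E^n\to Y$, and we write $L(y)=P^{-1}(y)$.
Then $d(x,L(y))=d(P(x),y)$ for all $x$ and $y$.
A {\it geodesic} is a distance preserving map of an interval,
and a {\it plane} is a nonempty affine subspace of any dimension.
We denote $k$-dimensional Hausdorff measure by $\HM^k$.

The basic facts about $P$ are collected in the next theorem.
See \S\S 2--3 and Theorems 1.1--1.3 and 1.6 of \cite{K-L}, or the summary in \S 3 of \cite{L2}.
The bilipschitz assertion is Theorem 1.1 of \cite{L2}.

\begin{theorem}\label{T:basic}
{\rm (Kapovitch and Lytchak; Lytchak)}
\begin{enumerate}
\item The space $Y$ is a proper Alexandrov space of nonnegative curvature and of dimension $m\leq n$.
Each geodesic that starts at $P(x)$ lifts to a line segment of the same length that starts at $x$.
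\item Each fiber $L=L(y)$ has positive reach. At each $x\in L$, the map $P$ has a differential
$D_xP:E^n\to T_yY$, which is a positively homogeneous submetry onto the tangent cone of $Y$.
The tangent cone $\Tan(L,x)$ is convex and is equal to $(D_xP)^{-1}(0)$.
Its polar cone $\Nor(L,x)$ consists of the vectors $\xi$ such that $|D_xP(\xi)|=|\xi|$.
\item For each $y$ there is an $r>0$ such that every unit vector $w\in T_yY$ is the initial vector
of a geodesic $t\mapsto\exp_y(tw)$ of length $r$, and $\exp_y$ is $2$-bilipschitz
on the closed ball of radius $r$ about the vertex of $T_yY$.
\item The set $\Yreg$ of points whose tangent cone is $E^m$ is open and dense in $Y$.
It is a Riemannian manifold with a locally Lipschitz metric tensor,
and over $\Yreg$ the map $P$ is a Riemannian submersion with locally Lipschitz differential.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{L:normal}
Let $L=L(y)$, and let $r$ be as in Theorem \ref{T:basic}.
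If $x\in L$ and $\xi\in\Nor(L,x)$, then $P(x+\xi)=\exp_y(D_xP(\xi))$ when $|\xi|\leq r$, and
\begin{equation}\label{E:reach}
\langle z-x,\xi\rangle\leq |\xi|\,|z-x|^2/2r\quad\hbox{for all}\ z\in L.
\end{equation}
Each point at distance less than $r$ from $L$ is uniquely of the form $x+\xi$
with $x\in L$, $\xi\in\Nor(L,x)$, and $|\xi|<r$.
\end{lemma}
\begin{proof}
Let $\xi\in\Nor(L,x)$ be a unit vector. By Theorem 4.8(12) of Federer \cite{F1},
there is a $t\in(0,r)$ such that $d(x+t\xi,L)=t$.
Hence $P$ maps $[x,x+t\xi]$ to the geodesic with initial vector $D_xP(\xi)$.
Extend this geodesic to length $r$, and lift the added part from $x+t\xi$.
We obtain a broken line of length $r$ from $x$ to a point at distance $r$ from $L$.
This line must be straight, which proves the first assertion.
Squaring the inequality $|x+r\xi-z|\geq r$ gives (\ref{E:reach}).

If $x$ is a nearest point of $L$ to $p$, then $p-x\in\Nor(L,x)$.
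Conversely, if $\xi\in\Nor(L,x)$ and $|\xi|<r$, then $x$ is the only nearest point
of $L$ to $x+\xi$ by (\ref{E:reach}).
\end{proof}

Let $k=n-m$, and let $y\in\Yreg$. Then $L(y)$ is a $k$-dimensional $C^{1,1}$ submanifold of $E^n$.
For $w\in T_yY$ and $x\in L(y)$, let $\tilde w(x)$ be the normal vector at $x$ that $D_xP$ maps to $w$.
The field $\tilde w:L(y)\to E^n$ is locally Lipschitz and depends linearly on $w$.
Hence at $\HM^k$-almost every $x\in L(y)$, all these fields have derivatives
$D\tilde w(x):\Tan(L(y),x)\to E^n$. At such a point, define
$$\kappa(x)=\max\{\|D\tilde w(x)\|: w\in T_yY\ \hbox{and}\ |w|=1\}.$$
The tangential part of $-D\tilde w(x)$ is the shape operator of the fiber, and so it is symmetric.
When $P$ is smooth, the normal part is given by O'Neill's integrability tensor.
By the coarea formula, $\kappa$ is now defined almost everywhere on the open dense set $P^{-1}(\Yreg)$.
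We set $\kappa=0$ at all other points, and we set $\kappa=0$ everywhere if $k=0$ or $m=0$.

Assume $m\geq 1$. The {\it Liouville measure} $\mu$ on the unit tangent bundle of $\Yreg$
is the product of $\HM^m$ and the invariant probability measure on the unit spheres.
We call $y\in Y$ a {\it mirror point} if $T_yY$ is isometric to $E^{m-1}\times[0,\infty)$.

\vspace{.15in}
\noindent{\bf Definition:}
A {\it trajectory} is a curve $\gamma:[0,\infty)\to Y$ together with a closed discrete subset $S$
of $[0,\infty)$, not containing $0$, with the following properties.
On the complement of $S$, the curve $\gamma$ is locally a geodesic in $\Yreg$.
For each $s\in S$, the point $y=\gamma(s)$ is a mirror point,
and there is a unit vector $(a,\rho)\in E^{m-1}\times(0,\infty)$ such that
$\gamma(s\pm t)=\exp_y(t(\pm a,\rho))$ for all small $t\geq0$.

\vspace{.15in}

\begin{lemma}\label{L:flow}
Almost every unit vector $w$ tangent to $\Yreg$ is the initial vector of a trajectory $\gamma_w$,
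and for almost every $t>0$, the map $w\mapsto\gamma_w'(t)$ is defined almost everywhere and preserves $\mu$.
\end{lemma}
\begin{proof}
This is the quasigeodesic flow of \cite{K-L}; we derive the form that we need.
Let $\hat Y$ be $Y$ if $\partial Y$ is empty, and the double of $Y$ otherwise.
By Perelman's doubling theorem (see \cite{P1}), $\hat Y$ is an Alexandrov space without boundary.
On such a space, almost every tangent vector is the initial vector of a local geodesic defined on $\reals$,
and the geodesic flow preserves the Liouville measure of the tangent bundle.
This is Theorem 1.4 of Bru\`e, Mondino, and Semola \cite{B-M-S}, which rests on \cite{K-L-P}.
In polar coordinates, we get the same statements for unit vectors and almost every time.
The flow commutes with the involution of the double, and $\HM^m(Y-\Yreg)=0$.
Hence it suffices to show that a local geodesic $\hat\gamma$ of $\hat Y$ that starts in $\Yreg$
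projects to a trajectory.

By Petrunin \cite{P2}, the tangent cones at the interior points of a geodesic are isometric.
Hence the tangent cone of $\hat Y$ is $E^m$ at each point of $\hat\gamma$.
If $\hat\gamma(s)$ is not in $\partial Y$, it therefore projects into $\Yreg$.
Suppose $y=\hat\gamma(s)\in\partial Y$. Then $E^m$ is the double of $T_yY$,
and the involution acts on $E^m$ as an isometry whose fixed set separates.
Thus it acts as a reflection in a hyperplane, and $y$ is a mirror point.
A local geodesic is determined by one of its tangent vectors.
If $\hat\gamma'(s)$ were in the hyperplane, then $\hat\gamma$ would be fixed by the involution,
and so would lie in $\partial Y$, which is not the case.
Hence $\hat\gamma$ and its mirror image have different directions at $s$.
Therefore $s$ is isolated among the times at which $\hat\gamma$ meets $\partial Y$,
and folding $\pm\hat\gamma'(s)$ into $T_yY$ gives two vectors $(\pm a,\rho)$ with $\rho>0$.
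\end{proof}

\section{Fibers over Mirror Points}

In this section, $y$ is a mirror point, $L=L(y)$, and $r$ is as in Theorem \ref{T:basic}.
The set $L$ need not be a manifold.

\begin{lemma}\label{L:cone}
For each $x\in L$, there are a linear isometric embedding $\iota_x:E^{m-1}\to E^n$
and a closed convex cone $W_x$, orthogonal to the image of $\iota_x$, such that
\begin{enumerate}
\item $\Nor(L,x)=\iota_x(E^{m-1})+W_x$,
\item $D_xP(\iota_xa+c)=(a,|c|)$ for all $a\in E^{m-1}$ and $c\in W_x$, and
\item the cone $W_x$ contains a line through $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f:E^n\to E^{m-1}$ be the first component of $D_xP$, and let $a\in E^{m-1}$ be a unit vector.
As $D_xP$ is a submetry, there are unit vectors $\xi_\pm$ such that $D_xP(\xi_\pm)=(\pm a,0)$.
Then $|\xi_+-\xi_-|\geq2$, and so $\xi_-=-\xi_+$.
The 1-Lipschitz function $\langle f(\cdot),a\rangle$ has the value $t$ at $t\xi_+$ for every real $t$,
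and so it is the function $\langle\,\cdot\,,\xi_+\rangle$.
Hence $f$ is linear, and its adjoint $\iota_x$ is an isometric embedding.

The cone $\Tan(L,x)$ lies in ${\rm Ker}(f)$. Let $W_x$ be its polar cone in ${\rm Ker}(f)$.
Then (1) holds, and (2) holds because $D_xP$ preserves the norm of normal vectors.
As $D_xP$ is open, each neighborhood of a point of $\Tan(L,x)$ contains a point that is mapped
to $(0,t)$ for some $t>0$. Such a point is in ${\rm Ker}(f)$ but not in $\Tan(L,x)$.
Thus the convex cone $\Tan(L,x)$ has empty interior in ${\rm Ker}(f)$,
and so it lies in a hyperplane of ${\rm Ker}(f)$. This proves (3).
\end{proof}

Let $\Lambda_x=\Nor(L,x)\cap-\Nor(L,x)$. This vector space is the orthogonal complement of $\Tan(L,x)$,
and it is the orthogonal sum of $\iota_x(E^{m-1})$ and $W_x\cap-W_x$.

\begin{lemma}\label{L:lineality}
For each $x\in L$, there is a constant $M_x$ such that $d(\xi,\Lambda_x)\leq M_x|z-x|$
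for all $z\in L$ and all unit vectors $\xi\in\Lambda_z$.
\end{lemma}
\begin{proof}
We may assume $x=0$. Say that a vector $v$ is {\it admissible} if $d(2^{-i}v,L)=O(4^{-i})$ as $i\to\infty$.
We first show that the span of the admissible vectors contains $\Tan(L,0)$.

Let $z\in L$, let $z'$ be a nearest point of $L$ to $z/2$, and let $\ell=|z/2-z'|$.
Apply (\ref{E:reach}), for the normal vector $z/2-z'$ at $z'$, to the points $0$ and $z$, and add.
As $\ell\leq|z|/2$, we get
$$2\ell^2\leq \ell\,(|z'|^2+|z-z'|^2)/2r=\ell\,(2\ell^2+|z|^2/2)/2r\leq \ell\,|z|^2/2r.$$
Hence $\ell\leq|z|^2/4r$.
Now let $z_0\in L$ with $|z_0|\leq r$, and let $z_{i+1}$ be a nearest point of $L$ to $z_i/2$.
Then $2|z_{i+1}|\leq|z_i|(1+|z_i|/2r)$.
It follows first that $|z_i|\leq(3/4)^ir$, and then that $2^i|z_i|\leq e^2|z_0|$. Therefore
$$|2^{i+1}z_{i+1}-2^iz_i|\leq 2^{-i}e^4|z_0|^2/2r.$$
Hence $2^iz_i$ converges to an admissible vector $v$ with $|v-z_0|\leq e^4|z_0|^2/r$.
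Letting $z_0$ tend to $0$, we see that every vector of $\Tan(L,0)$ is a limit
of multiples of admissible vectors. This proves our claim.

It now suffices to prove that $|\langle v,\xi\rangle|=O(|z|)$ for each admissible $v$,
uniformly over $z\in L$ with $0<|z|\leq1$ and unit vectors $\xi\in\Lambda_z$.
Choose $i$ such that $2^{-i-1}<|z|\leq2^{-i}$, and let $z'$ be a nearest point of $L$ to $2^{-i}v$.
Then $|z'-z|=O(2^{-i})$. Both $\xi$ and $-\xi$ are normal at $z$, and so (\ref{E:reach}) gives
$$|\langle z',\xi\rangle|\leq|\langle z'-z,\xi\rangle|+|\langle 0-z,\xi\rangle|=O(4^{-i}).$$
Hence $2^{-i}|\langle v,\xi\rangle|=O(4^{-i})$, as required.
\end{proof}

A map defined on a Borel set is {\it countably Lipschitz} if it is Lipschitz on each member of a countable
partition of its domain into Borel sets.
Suppose that $f$ satisfies $|f(z)-f(x)|=O(|z-x|)$ as $z\to x$ at each point $x$ of its domain.
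Then $f$ is countably Lipschitz. Indeed, $f$ is continuous, the relatively closed sets
$$\{x: |f(z)-f(x)|\leq j|z-x|\ \hbox{whenever}\ |z-x|<1/j\},\quad j=1,2,\ldots,$$
cover the domain, and the $j$th set can be cut into pieces of diameter less than $1/j$.

\begin{lemma}\label{L:fields}
The map $x\mapsto\iota_x$ is continuous and countably Lipschitz on $L$,
and there is a countably Lipschitz unit vector field $\nu$ on $L$ such that $\pm\nu(x)\in W_x$ for all $x$.
\end{lemma}
\begin{proof}
Let $x,z\in L$, and let $a\in E^{m-1}$ be a unit vector.
Let $\xi$ be the orthogonal projection of $\iota_za$ to $\Lambda_x$.
Then $|\xi|\leq 1$, and $|\xi-\iota_za|\leq M_x|z-x|$ by Lemma \ref{L:lineality}.
Write $\xi=\iota_xa'+c$ with $c\in W_x$. By Lemmas \ref{L:normal} and \ref{L:cone},
$$P(x+r\xi)=\exp_y(r(a',|c|))\quad\hbox{and}\quad P(z+r\iota_za)=\exp_y(r(a,0)).$$
As $P$ is 1-Lipschitz and $\exp_y$ is 2-bilipschitz, we have
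$$|\xi-\iota_xa|=|(a',|c|)-(a,0)|\leq(2/r+2M_x)|z-x|.$$
Hence $\|\iota_z-\iota_x\|\leq(2/r+3M_x)|z-x|$, which proves the first assertion.

By Lemma \ref{L:lineality}, the function $\dim\Lambda_x$ is upper semicontinuous,
and so its level sets are Borel sets. If $\dim\Lambda_z=\dim\Lambda_x$, the same lemma shows that
the orthogonal projections onto $\Lambda_z$ and $\Lambda_x$ differ in norm by at most $M_x|z-x|$.
Thus the projection onto $\Lambda_x$ is a countably Lipschitz function of $x$.
Subtracting $\iota_x\iota_x^*$, we see that so is the projection onto $W_x\cap-W_x$,
and this space is nonzero by Lemma \ref{L:cone}.
Take $\nu(x)$ to be the normalized projection of the first standard basis vector whose projection is nonzero.
\end{proof}

\section{Jacobians along a Trajectory}

In this section, $m\geq 1$, and in all statements about Jacobians, $k\geq1$.
The constants $C_0,C_1,C_2$ depend only on $n$.

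\begin{lemma}\label{L:poly}
There are positive constants $C_0$ and $C_1$ with the following properties.
\begin{enumerate}
\item Let $T$ be a $k$-dimensional vector subspace of $E^n$, let $D:T\to E^n$ be a linear map
whose $T$-component is symmetric, and let $J(u)$ be the $k$-dimensional Jacobian of $I+uD$ for $u\in\reals$.
Then $J=|p|$ for a complex polynomial $p$ of degree at most $k$.
If $D\neq0$, then $p$ has a zero of modulus at most $C_0/\|D\|$.
\item Let $J=|p|$ for a nonzero complex polynomial $p$ of degree at most $k$, let $0<\delta\leq1$,
and let $\Omega_\delta(J)$ be the set of points of $[0,1)$ at distance at most $\delta$ from a zero of $p$. Then
$$\int_{\Omega_\delta(J)}J(u)\,du\leq C_1\delta^2\int_1^2J(u)\,du.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $A$ and $O$ be the components of $D$ in $T$ and $T^\perp$. Then
$$J(u)^2=\det\big((I+uA)^2+u^2O^*O\big).$$
This is a nonnegative polynomial of degree at most $2k$, and so it has the form $|p|^2$.
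Suppose $p$ has no zero in the closed unit disk. By scaling, it suffices to bound $\|D\|$ in this case.
As $J(0)=1$, we have $|\det(I+uA)|\leq J(u)\leq2^k$ for $u\in[-1,1]$.
This bounds the coefficients of the characteristic polynomial of $A$, and hence its eigenvalues.
As $A$ is symmetric, $\|A\|\leq C$ for a constant $C\geq1$ that depends only on $k$.
At $u=1/2C$, we have $(I+uA)^2\geq I/4$, and so $4^k\geq J(u)^2\geq4^{1-k}u^2\|O\|^2$.
This bounds $\|O\|$.

(2) The set $\Omega_\delta(J)$ has measure at most $2k\delta$,
and on it $J\leq\delta\max\{|p'(\zeta)|:|\zeta|\leq2\}$.
The maximum is at most a constant times $\int_1^2|p|$,
since this integral is a norm on the space of polynomials of degree at most $k$.
\end{proof}

Note that $J$ determines the zeros of $p$ up to conjugation, and so $\Omega_\delta(J)$ is well defined.
It does not change when $J$ is multiplied by a positive number.

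Fix a trajectory $\gamma$, and let $L_t=L(\gamma(t))$.
For $t\notin S$, let $v_t$ be the field $\tilde w$ on $L_t$ for $w=\gamma'(t)$.
For every real $u$, define $F_{t,u}:L_t\to E^n$ by
$$F_{t,u}(x)=x+(u-t)v_t(x),$$
and let $J_t(x,u)$ be its $k$-dimensional Jacobian at $x$.
By Lemma \ref{L:poly}, for almost every $x$, the function $J_t(x,\cdot)$ is the modulus
of a nonzero polynomial of degree at most $k$.

Suppose $t$ and $u$ lie in the same component of $[0,\infty)-S$.
The lifts of $\gamma$ between these times are line segments tangent to the fields $v$.
Hence $F_{t,u}$ is a locally bilipschitz map of $L_t$ onto $L_u$, with inverse $F_{u,t}$,
and $F_{u,u'}F_{t,u}=F_{t,u'}$ for every real $u'$. Therefore, for almost every $x\in L_t$,
\begin{equation}\label{E:chain}
J_t(x,\cdot)=J_t(x,u)\,J_u(F_{t,u}(x),\cdot)\quad\hbox{and}\quad J_t(x,u)>0.
\end{equation}

We next describe what happens at a time $s\in S$.
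Let $(a,\rho)$ be as in the definition of a trajectory, and apply \S 3 to $L=L_s$.
Let $h(x)=\iota_xa$, and define
$$\Sigma=\{(x,c):x\in L,\ c\in W_x,\ |c|=\rho\},\qquad G^\pm_u(x,c)=x+(u-s)(h(x)\pm c).$$
The set $\Sigma$ is closed by (\ref{E:reach}) and the continuity of $\iota_x$.
Let $\eps>0$ be small. By Lemmas \ref{L:normal} and \ref{L:cone},
the map $G^\pm_{s\pm\eps}$ is a bijection from $\Sigma$ to $L_{s\pm\eps}$, and
\begin{equation}\label{E:velocity}
v_{s\pm\eps}\big(G^\pm_{s\pm\eps}(x,c)\big)=h(x)\pm c.
\end{equation}
Thus $G^-$ parameterizes the lifts of $\gamma$ that arrive at $L$,
and $G^+$ parameterizes the lifts that leave $L$. Let
$$\Sigma_0=\{(x,c)\in\Sigma:-c\in W_x\}\quad\hbox{and}\quad\Sigma_1=\Sigma-\Sigma_0.$$
If $(x,c)\in\Sigma_0$, then $G^-_u(x,c)=G^+_u(x,-c)$ for all $u$,
and so the arriving line continues to lift $\gamma$. To describe $\Sigma_1$, let
$$Z=\{(x,e):x\in L,\ e\in W_x,\ -e\notin W_x,\ |e|=1,\ e\perp\nu(x)\}.$$
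As the convex cone $W_x$ contains $\pm\nu(x)$, we have a bijection
\begin{equation}\label{E:circles}
\Psi:Z\times(0,\pi)\to\Sigma_1,\qquad\Psi(x,e,\theta)=\big(x,\ \rho\cos\theta\,\nu(x)+\rho\sin\theta\,e\big).
\end{equation}
Thus $\Sigma_1$ is a disjoint union of open half-circles.

By Lemma \ref{L:fields}, the maps $G^\pm_u$, $\Psi$, and $\Psi^{-1}$ are countably Lipschitz.
So is the inverse of $G^\pm_{s\pm\eps}$, since it sends $p$ to the pair
$x=p\mp\eps v_{s\pm\eps}(p)$ and $c=\pm(v_{s\pm\eps}(p)-h(x))$.
Hence $\Sigma$ is countably $k$-rectifiable.
A countably Lipschitz map on such a set has a Jacobian $\HM^k$-almost everywhere,
for which the chain rule and the area formula hold; see \S\S 3.2.16--3.2.22 of Federer \cite{F2}.
Let $J^\pm(\sigma,u)$ be the Jacobian of $G^\pm_u$ at $\sigma\in\Sigma$.
As $G_u^\pm$ is affine in $u$, for almost every $\sigma$ this is defined for all $u$.
By (\ref{E:velocity}), we have $G^\pm_u=F_{s\pm\eps,u}G^\pm_{s\pm\eps}$. Hence, for almost every $\sigma$,
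\begin{equation}\label{E:chain2}
J^\pm(\sigma,\cdot)=J^\pm(\sigma,s\pm\eps)\,J_{s\pm\eps}\big(G^\pm_{s\pm\eps}(\sigma),\cdot\big)
\quad\hbox{and}\quad J^\pm(\sigma,s\pm\eps)>0.
\end{equation}

\begin{lemma}\label{L:turn}
There is a constant $C_2\geq1$ such that the following hold.
\begin{enumerate}
\item $J^-((x,c),\cdot)=J^+((x,-c),\cdot)$ for almost every $(x,c)\in\Sigma_0$.
\item For almost every $\sigma\in\Sigma_1$, the two functions $J^\pm(\sigma,\cdot)$ vanish at $s$
and have the same number $q(\sigma)$ of zeros in $S\cap[0,s]$.
\item For every Borel function $\phi:L\times\integers\to[0,\infty)$ and every real $u$,
$$\int_{\Sigma_1}\phi(x,q(\sigma))J^-(\sigma,u)\,d\HM^k\leq
C_2\int_{\Sigma_1}\phi(x,q(\sigma))J^+(\sigma,u)\,d\HM^k,$$
where $\sigma=(x,c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $(x,c)\mapsto(x,-c)$ is an isometry of $\Sigma_0$ that carries $G^-_u$ to $G^+_u$. This proves (1).

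The coordinate $\theta$ in (\ref{E:circles}) is a countably Lipschitz function on $\Sigma_1$.
By Theorem 3.2.22 of \cite{F2}, almost all its level sets are countably $(\HM^{k-1},k-1)$-rectifiable.
So is $Z$, since it is a countably Lipschitz image of each level set.
Hence, apart from an $\HM^{k-1}$-null set $Z_0$, the set $Z$ is a countable disjoint union
of bilipschitz images of Borel sets $X\subseteq E^{k-1}$.
We choose these so that $x$, $e$, $h(x)$, and $\nu(x)$ are Lipschitz functions of $z\in X$.
The set $\Psi(Z_0\times(0,\pi))$ is $\HM^k$-null.
It is therefore enough to prove (2) and (3) on the part of $\Sigma_1$
with coordinates $(z,\theta)\in X\times(0,\pi)$ for one such $X$.

Extend $x,e,h,\nu$ to Lipschitz functions on $E^{k-1}$. For all real $\theta$, define
$$G_u(z,\theta)=x+(u-s)(h+\rho\cos\theta\,\nu+\rho\sin\theta\,e).$$
In our coordinates, $G^+_u$ is $G_u(z,\theta)$ and $G^-_u$ is $G_u(z,\theta+\pi)$.
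Let $z\in X$ be a point at which $x,e,h,\nu$ are differentiable,
and let $M(z,\theta,u)$ be the vector of $k\times k$ minors of the derivative of $G_u$ at $(z,\theta)$.
The entries of $M$ are trigonometric polynomials in $\theta$ of degree at most $k$.
Let $j(z,\theta)$ be the Jacobian of the coordinate map into $\Sigma_1$.
It is positive almost everywhere, since the inverse map is countably Lipschitz.
By the chain rule, we have almost everywhere, and for all $u$,
\begin{equation}\label{E:minors}
j\,J^+(\sigma,u)=|M(z,\theta,u)|\quad\hbox{and}\quad j\,J^-(\sigma,u)=|M(z,\theta+\pi,u)|.
\end{equation}

Let $S_z$ be the set of $u\in S\cap[0,s]$ such that $M(z,\cdot,u)$ vanishes identically.
Then $s\in S_z$, since $G_s$ does not depend on $\theta$.
The set $S\cap[0,s]$ is finite, and a nonzero trigonometric polynomial has finitely many zeros in a period.
Hence, for all but finitely many $\theta\in(0,\pi)$,
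both right-hand sides in (\ref{E:minors}) have exactly $S_z$ as their set of zeros in $S\cap[0,s]$.
This proves (2), and it shows that $q$ is almost everywhere a function of $z$ alone.

The integrals of $|M|$ over $[0,\pi]$ and over $[\pi,2\pi]$ define two norms on a finite dimensional space
of vector valued trigonometric polynomials. Hence
$$\int_0^\pi|M(z,\theta+\pi,u)|\,d\theta\leq C_2\int_0^\pi|M(z,\theta,u)|\,d\theta$$
for a constant $C_2\geq 1$ that depends only on $n$.
Multiply by $\phi(x,q)$, which depends only on $z$, and integrate over $X$.
Then (3) follows from (\ref{E:minors}) and the area formula.
\end{proof}

\section{Curvature of the Fibers}

Suppose $k,m\geq1$. For $\lambda>0$, $y\in\Yreg$, and a unit vector $w\in T_yY$, define
\begin{eqnarray*}
f_\lambda(w)&=&\HM^k\{x\in L(y):|x|\leq1\ \hbox{and}\ \|D\tilde w(x)\|>\lambda\},\\
g(w)&=&\HM^k\{x\in L(y):|x|\leq3\}.
\end{eqnarray*}

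\begin{lemma}\label{L:one}
There is a constant $C_3$, depending only on $n$, such that for every trajectory $\gamma$
and every $\lambda\geq C_0$,
$$\int_0^1f_\lambda(\gamma'(t))\,dt\leq C_3\lambda^{-2}\int_1^2g(\gamma'(t))\,dt.$$
\end{lemma}
\begin{proof}
Let $\delta=C_0/\lambda$ and $K=2C_2$.
Let $J$ be the modulus of a nonzero polynomial of degree at most $k$.
Let $q(J,t)$ be the number of zeros of $J$ in $S\cap[0,t]$. Then $0\leq q(J,t)\leq k$.
Let $\omega_J$ be the function on $[0,2]$ that is equal to $2$ on $[1,2]$,
to $-1/(C_1\delta^2)$ on $\Omega_\delta(J)$, and to $0$ elsewhere. For $t\in[0,2]$, define
$$U(J,t)=\int_t^2\omega_J(u)J(u)\,du\quad\hbox{and}\quad T(J,t)=\int_{\max\{t,1\}}^2J(u)\,du.$$
By Part (2) of Lemma \ref{L:poly}, we have
\begin{equation}\label{E:compare}
0\leq T(J,t)\leq U(J,t)\leq2\,T(J,t).
\end{equation}
If $J$ is multiplied by a positive number, then $q$ and $\omega_J$ do not change,
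and $U$ is multiplied by the same number.
Let $\chi(x,t)$ be $1$ if $|x|\leq1+t$, and $0$ otherwise.

Let $I$ be a component of $[0,\infty)-S$, and choose $t_0\in I$. For $t\in\ov I\cap[0,2]$, define
$$\Phi_I(t)=\int_{L_{t_0}}\chi(F_{t_0,t}(x),t)\,K^{q(J,t_0)}\,U(J,t)\,d\HM^k(x),
\quad\hbox{where}\ J=J_{t_0}(x,\cdot).$$
The integral is finite, since $v_{t_0}$ is locally Lipschitz and the integrand vanishes outside a compact set.
It does not depend on $t_0$, by (\ref{E:chain}) and the area formula.
For $u\in[0,2]-S$, define
$$\psi(u)=\int_{L_u}\chi(x,u)\,K^{q(J,u)}\,\omega_J(u)\,d\HM^k(x),\quad\hbox{where}\ J=J_u(x,\cdot).$$

Let $t_1<t_2$ be in $\ov I\cap[0,2]$, and let $x\in L_{t_0}$.
The point $F_{t_0,t}(x)$ moves with unit speed,
and so $\chi_x(t)=\chi(F_{t_0,t}(x),t)$ is nondecreasing in $t$. As $U\geq0$, it follows that
$$\chi_x(t_2)U(J,t_2)-\chi_x(t_1)U(J,t_1)\geq-\int_{t_1}^{t_2}\chi_x(u)\,\omega_J(u)J(u)\,du.$$
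Multiply by $K^{q(J,t_0)}$ and integrate over $L_{t_0}$.
By (\ref{E:chain}) and the area formula for $F_{t_0,u}$, we obtain
\begin{equation}\label{E:between}
\Phi_I(t_2)-\Phi_I(t_1)\geq-\int_{t_1}^{t_2}\psi(u)\,du.
\end{equation}

Now let $s\in S\cap(0,2)$, and let $I$ and $I'$ be the components to the left and right of $s$.
We claim that
\begin{equation}\label{E:jump}
\Phi_I(s)\leq\Phi_{I'}(s).
\end{equation}
Take $t_0=s\mp\eps$, and write $J^\pm$ for $J^\pm(\sigma,\cdot)$, where $\sigma=(x,c)$.
By (\ref{E:chain2}) and the area formula,
\begin{eqnarray*}
\Phi_I(s)&=&\int_\Sigma\chi(x,s)\,K^{q(J^-,s-\eps)}\,U(J^-,s)\,d\HM^k,\\
\Phi_{I'}(s)&=&\int_\Sigma\chi(x,s)\,K^{q(J^+,s+\eps)}\,U(J^+,s)\,d\HM^k.
\end{eqnarray*}
Over $\Sigma_0$, the first integral is at most the second by Part (1) of Lemma \ref{L:turn},
since $q(J,t)$ is nondecreasing in $t$.
Over $\Sigma_1$, the two exponents are $q(\sigma)-1$ and $q(\sigma)$ by Part (2).
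By (\ref{E:compare}) and Part (3), integrated over $u$, we have
\begin{eqnarray*}
\int_{\Sigma_1}\chi\,K^{q(\sigma)-1}U(J^-,s)
&\leq&\frac2K\int_{\Sigma_1}\chi\,K^{q(\sigma)}T(J^-,s)\\
&\leq&\frac{2C_2}K\int_{\Sigma_1}\chi\,K^{q(\sigma)}T(J^+,s)
\ \ \leq\ \ \int_{\Sigma_1}\chi\,K^{q(\sigma)}U(J^+,s).
\end{eqnarray*}
This proves (\ref{E:jump}).

The set $S$ cuts $[0,2]$ into finitely many intervals.
The value of $\Phi$ at $0$ is nonnegative, and its value at $2$ is zero.
Adding the inequalities (\ref{E:between}) and (\ref{E:jump}) therefore gives $\int_0^2\psi\geq0$.
For $u\in[1,2]$, we have $\psi(u)\leq2K^kg(\gamma'(u))$.
If $u\in[0,1)$ and $\|Dv_u(x)\|>\lambda$, then $u\in\Omega_\delta(J_u(x,\cdot))$ by Part (1) of Lemma \ref{L:poly}.
Hence $\psi(u)\leq-f_\lambda(\gamma'(u))/(C_1\delta^2)$ for $u\in[0,1)$.
The lemma follows with $C_3=2K^nC_0^2C_1$.
\end{proof}

\begin{theorem}\label{T:estimate}
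There is a constant $C$, depending only on $n$, such that for every submetry $P:E^n\to Y$,
every point $p$ of $E^n$, and all $R,\lambda>0$,
$${\rm vol}\{x\in B(p,R):\kappa(x)>\lambda\}\leq C\,R^{n-2}\lambda^{-2}.$$
\end{theorem}
\begin{proof}
We may assume $k,m\geq1$. By applying a similarity, we may assume $p=0$ and $R=1$.
The assertion is then trivial for $\lambda\leq2C_0$,
and so it suffices to estimate the volume of $X=\{x\in B(0,1):\kappa(x)>2\lambda\}$ for $\lambda\geq C_0$.

Apply Lemma \ref{L:one} to $\gamma_w$, and integrate with respect to $\mu$. By Lemma \ref{L:flow},
$$\int f_\lambda\,d\mu\leq C_3\lambda^{-2}\int g\,d\mu.$$
As $P$ is a Riemannian submersion over $\Yreg$, the coarea formula gives $\int g\,d\mu\leq{\rm vol}\,B(0,3)$.
Let $x\in X$. There are unit vectors $e$ and $e'$ such that the linear functional
$w\mapsto\langle D\tilde w(x)e,e'\rangle$ has norm greater than $2\lambda$.
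Hence $\|D\tilde w(x)\|>\lambda$ for all unit vectors $w$ in a spherical cap of radius $\pi/3$.
Let $\alpha_m>0$ be the normalized measure of such a cap.
By the coarea formula again, $\int f_\lambda\,d\mu\geq\alpha_m{\rm vol}(X)$. The theorem follows.
\end{proof}

For example, let $Q$ be an $(n-2)$-plane of $E^n$, and let $P(x)=d(x,Q)$.
Then $\kappa(x)=1/d(x,Q)$ off $Q$. If $p\in Q$ and $\lambda R\geq2$, the volume in Theorem \ref{T:estimate}
is at least a positive constant times $R^{n-2}\lambda^{-2}$.
Thus the estimate is sharp up to the value of $C$.
In this example $\kappa^2$ is not locally integrable, and so there is no strong $L^2$ estimate.

\section{Flat Submetries}

We say that a submetry $P:E^n\to Y$ is {\it flat} if there are a vector subspace $V$ of $E^n$
and a discrete group $\Delta$ of isometries of $E^n/V$ such that the fibers of $P$
are the preimages in $E^n$ of the orbits of $\Delta$.
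The metric of $Y$ is the distance between fibers,
and so $P$ is then the quotient map $E^n\to(E^n/V)/\Delta$ followed by an isometry.

\begin{lemma}\label{L:flat}
If $\kappa=0$ almost everywhere, then $P$ is flat.
\end{lemma}
\begin{proof}
If $m=0$, take $V=E^n$. Suppose $m\geq1$.
Call a point $y\in\Yreg$ {\it good} if all the fields $\tilde w$ on $L(y)$ are locally constant.
These fields are locally Lipschitz, and so almost every point is good by the coarea formula.
By Lemma \ref{L:flow} and Fubini's theorem, almost every unit vector $w$ has the property that
$\gamma_w(t)$ is good for almost every $t$.

Let $w$ have this property, and let $s\in S$. Choose a small $\eps$ such that $\gamma_w(s+\eps)$ is good.
If $\Sigma_1$ were nonempty, then $G^+_{s+\eps}$ would map one of the half-circles (\ref{E:circles})
to an arc in $L_{s+\eps}$ on which $v_{s+\eps}$ is not constant, by (\ref{E:velocity}).
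Hence $\Sigma=\Sigma_0$, and every line that arrives at $L_s$ continues to lift $\gamma_w$.
Therefore $P(x+t\tilde w(x))=\gamma_w(t)$ for all $t\geq0$ and all $x\in L_0$.

Choose a good point $y$ at which almost every unit vector has the above property.
By continuity,
\begin{equation}\label{E:same}
P(x+\tilde w(x))=P(x'+\tilde w(x'))\quad\hbox{for all}\ x,x'\in L(y)\ \hbox{and}\ w\in T_yY.
\end{equation}
The closed submanifold $L(y)$ has locally constant normal spaces, and so its components are $k$-planes.
Let $V+x_0$ be one of them. The fields $\tilde w$ are constant on $V+x_0$, and their values fill $V^\perp$.
Hence $P$ is constant on each coset of $V$ by (\ref{E:same}).
Thus $P$ induces a map $\ov P:E^n/V\to Y$, the components of $L(y)$ are cosets of $V$,
and $\ov P{}^{-1}(y)$ is discrete.

Let $\Delta$ be the group of isometries $\alpha$ of $E^n/V$ such that $\ov P\alpha=\ov P$.
An element of $\Delta$ close to the identity fixes the isolated point $V+x_0$ of $\ov P{}^{-1}(y)$.
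It is then the identity, since the differential of $\ov P$ at this point is injective.
Thus $\Delta$ is discrete.

Finally, suppose $P(z)=P(z')$. Lift one geodesic from $P(z)$ to $y$, starting from $z$ and from $z'$.
We obtain points $x,x'\in L(y)$ and a vector $w_0\in T_yY$
such that $z=x+\tilde w_0(x)$ and $z'=x'+\tilde w_0(x')$. The formula
$$V+x+\tilde w(x)\ \mapsto\ V+x'+\tilde w(x'),\qquad w\in T_yY,$$
defines an isometry of $E^n/V$. It belongs to $\Delta$ by (\ref{E:same}), and it maps $V+z$ to $V+z'$.
Hence the fibers of $\ov P$ are the orbits of $\Delta$.
\end{proof}

The next lemma is well known. We include a proof, since we do not assume that the group is discrete.

\begin{lemma}\label{L:group}
Let $\Eta$ be a group of isometries of $E^n$, and let $Q$ be an $\Eta$-invariant plane of least dimension.
Then $Q$ is covered by the $\Eta$-translates of some ball.
\end{lemma}
\begin{proof}
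We may assume $Q=E^n$. Suppose there are points $p_i$ such that $d(p_i,\Eta0)\to\infty$.
After moving $p_i$ by an element of $\Eta$, we may assume $|p_i|\leq d(p_i,\Eta0)+1$.
Then the orbit $\Eta0$ misses the balls $B(p_i,|p_i|-1)$, and so it misses an open half-space.
Hence its closed convex hull $X$ is not $E^n$.
Let $V$ be the proper vector subspace of all $a$ such that $X+a=X$.
Then $\Eta$ acts on $E^n/V$ and preserves the closed convex set $X/V$, which contains no line.

The recession cone of $X/V$ contains no line, and so some linear functional $\ell$ is positive
on all its nonzero vectors. By averaging over the closure of the group of linear parts of $\Eta$,
we may assume that $\ell$ is invariant under this group.
Then $\ell$ attains its minimum on $X/V$ along a nonempty compact set.
Each element of $\Eta$ changes $\ell$ by an additive constant, and so it preserves this compact set.
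Hence $\Eta$ fixes the circumcenter of the set.
Thus a coset of $V$ is $\Eta$-invariant, contrary to the choice of $Q$.
\end{proof}

\begin{theorem}\label{T:group}
Let $\Eta$ be any group of isometries of $E^n$. Then the following are equivalent:
\begin{enumerate}
\item Every submetry of $E^n$ whose fibers are permuted by $\Eta$ is flat.
\item Every submetry of $E^n$ whose fibers are each invariant under $\Eta$ is flat.
\item Every $\Eta$-invariant plane has dimension at least $n-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). If $Q$ is an invariant plane of dimension at most $n-2$,
then $x\mapsto d(x,Q)$ is an $\Eta$-invariant submetry onto $[0,\infty)$ which is not flat.
Thus (2) implies (3).

Let $P$ be a submetry that is not flat and whose fibers are permuted by $\Eta$.
Each element of $\Eta$ induces an isometry of $Y$, and so $\kappa$ is $\Eta$-invariant.
By Lemma \ref{L:flat}, there are a $\lambda>0$ and a bounded set $X$ of positive volume on which $\kappa>\lambda$.
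Let $Q$ be an invariant plane of least dimension $d$, and let $p\in Q$.
By Lemma \ref{L:group}, there is an $r$ such that $X\subseteq B(p,r)$ and $Q\subseteq\Eta B(p,r)$.
There is a $b>0$ such that, for all large $R$, the set $Q\cap B(p,R)$ contains at least $bR^d$ points
whose mutual distances are at least $4r$.
For each of these points, choose an $\alpha\in\Eta$ such that $\alpha(p)$ is within $r$ of it.
The sets $\alpha(X)$ are disjoint and lie in $B(p,R+2r)$. By Theorem \ref{T:estimate},
$$bR^d\,{\rm vol}(X)\leq C(R+2r)^{n-2}\lambda^{-2}$$
for all large $R$. Hence $d\leq n-2$. Thus (3) implies (1).
\end{proof}

\section{Submetries of Flat Orbifolds}

Let $\Gamma$ be a discrete group of isometries of $E^n$.
By Theorem 5.4.6 of Ratcliffe \cite{R}, there is a $\Gamma$-invariant plane $Q$ on which
a free abelian subgroup of finite index in $\Gamma$ acts effectively as a lattice of translations.
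The rank of this subgroup is $\dim Q$, and we call it the {\it rank} of $\Gamma$.
The plane $Q$ lies in a bounded neighborhood of every orbit, and hence of every invariant plane.
Therefore the rank of $\Gamma$ is the least dimension of a $\Gamma$-invariant plane.
Space groups are the groups of rank $n$.

Let $\pi:E^n\to E^n/\Gamma$ be the quotient map, which is a submetry.
Then a map $\eta:E^n/\Gamma\to Y$ is a submetry if and only if $\eta\pi$ is a submetry.

\begin{theorem}\label{T:discrete}
Let $\Gamma$ be a discrete group of isometries of $E^n$. Then the following are equivalent:
\begin{enumerate}
\item Every submetry from $E^n/\Gamma$ onto a metric space is a geometric fibration over a flat orbifold.
\item Every submetry from $E^n/\Gamma$ with connected fibers is a geometric fibration over a flat orbifold.
\item The rank of $\Gamma$ is at least $n-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
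Clearly (1) implies (2). Suppose $\dim Q\leq n-2$.
Then $\Gamma x\mapsto d(x,Q)$ is a submetry with connected fibers.
One fiber has dimension $\dim Q$, and the others have dimension $n-1$,
whereas all the fibers of a geometric fibration have the same dimension.
Thus (2) implies (3).

Assume (3), and let $\eta:E^n/\Gamma\to Y$ be a submetry.
By Theorem \ref{T:group}, the submetry $\eta\pi$ is flat.
Let $V$ and $\Delta$ be as in the definition, and identify $Y$ with the flat orbifold $(E^n/V)/\Delta$.
The cosets of $V$ are the components of the fibers of $\eta\pi$, and so $\Gamma$ permutes them.
Write $E^n=V\times V^\perp$, and identify $V^\perp$ with $E^n/V$.
Then each $\gamma\in\Gamma$ is a product $\gamma_1\times\gamma_2$ of isometries,
and $\gamma_2$ preserves every orbit of $\Delta$.
The countably many sets $\{b:\gamma_2b=\alpha b\}$, for $\alpha\in\Delta$, are planes or are empty,
and they cover $V^\perp$. Hence one of them is $V^\perp$, and so $\gamma_2\in\Delta$.
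The kernel of the homomorphism $\gamma\mapsto\gamma_2$ is
\begin{equation}\label{E:kernel}
\Nu=\{a+A\in\Gamma:a\in V\ \hbox{and}\ V^\perp\subseteq{\rm Fix}(A)\},
\end{equation}
and we regard $\Gamma/\Nu$ as a subgroup of $\Delta$.

Let $\Gamma$ act on $V\times\Delta$ by $\gamma(v,\alpha)=(\gamma_1v,\gamma_2\alpha)$, and let $F$ be the orbit space.
Then $F$ is a flat orbifold, made of one copy of $V/\Nu$ for each coset of $\Gamma/\Nu$ in $\Delta$.
Let $b\in V^\perp$, let $G$ be its finite stabilizer in $\Delta$,
and let $D$ be a small open ball about $b$, disjoint from its translates by $\Delta-G$.
The group $G$ acts isometrically on $F$, with $\beta\in G$ acting by $(v,\alpha)\mapsto(v,\alpha\beta^{-1})$.
The local isometry
$$(V\times\Delta)\times D\to E^n,\qquad((v,\alpha),b')\mapsto(v,\alpha b'),$$
induces an isometry of flat orbifolds from $(F\times D)/G$ to $\eta^{-1}(D/G)$
that commutes with the projections to $D/G$.
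Hence $\eta$ is a geometric fibration with generic fiber $F$. Thus (3) implies (1).
\end{proof}

Our last theorem strengthens Theorem 7 of Ratcliffe and Tschantz \cite{R-T}.

\begin{theorem}\label{T:space}
Let $\Gamma$ be an $n$-dimensional space group, and let $\eta:E^n/\Gamma\to Y$ be a submetry onto a metric space.
Then there is a unique pair $(\Nu,\Delta)$, consisting of a complete normal subgroup $\Nu$ of $\Gamma$,
with span $V$, and a space group $\Delta$ of isometries of $E^n/V$ containing $\Gamma/\Nu$,
such that $\eta$ is the composition
$$E^n/\Gamma\ {\buildrel\eta_\Nu\over\longrightarrow}\ (E^n/V)/(\Gamma/\Nu)\longrightarrow(E^n/V)/\Delta$$
followed by an isometry. Every such pair arises from a submetry.
The generic fiber of $\eta$ consists of $[\Delta:\Gamma/\Nu]$ copies of $V/\Nu$, and this index is finite.
The fibers of $\eta$ are connected if and only if $\Delta=\Gamma/\Nu$.
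\end{theorem}
\begin{proof}
Let $V$, $\Delta$, and $\Nu$ be as in the proof of Theorem \ref{T:discrete}.
Let $\Tau$ be the group of translations of $\Gamma$, which is a lattice of rank $n$ by Bieberbach's theorem.
The image of $\Tau$ in $\Delta$ is a discrete group of translations of $E^n/V$,
and so it has rank at most $n-\dim V$.
Hence $\Nu\cap\Tau$ has rank at least $\dim V$.
It is a discrete group of translations by vectors of $V$, and so ${\rm Span}(\Nu)=V$.
Therefore $\Nu$ is complete by (\ref{E:kernel}).
The group $\Gamma/\Nu$ acts cocompactly on $E^n/V$, and $\Delta$ is discrete.
Hence $\Delta$ is a space group in which $\Gamma/\Nu$ has finite index.
This gives the factorization.

The components of the fibers of $\eta\pi$ determine $V$, and hence $\Nu$.
The fibers also determine $\Delta$, since we have seen that an isometry that preserves
every orbit of $\Delta$ belongs to $\Delta$.
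Conversely, for any pair $(\Nu,\Delta)$, the quotient map $E^n\to(E^n/V)/\Delta$ is a submetry
that factors through $\pi$.
The generic fiber was found in the proof of Theorem \ref{T:discrete}.
It is disconnected if $\Delta\neq\Gamma/\Nu$.
If $\Delta=\Gamma/\Nu$, then each fiber is the image of a coset of $V$, and so is connected.
\end{proof}

\begin{corollary}
If $\Gamma$ is an $n$-dimensional space group, then the map that assigns to $\Nu$ the set of fibers of $\eta_\Nu$
is a bijection from the set of complete normal subgroups of $\Gamma$
to the set of partitions of $E^n/\Gamma$ into connected, closed, pairwise equidistant subsets.
\end{corollary}

By Theorem 5 of \cite{R-T3}, it follows that in each dimension there are only finitely many
such partitions of compact, connected, flat orbifolds up to affine equivalence.

By Theorem 11 of \cite{R-T}, a space group $\Gamma$ has a normal subgroup whose span is neither $\{0\}$ nor $E^n$
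exactly when $\Gamma$ is {\it $\integers$-reducible}, that is,
when the integral representation of its point group is reducible.
Every normal subgroup has the same span as a complete one.
Thus Theorem \ref{T:space} gives the following metric test for reducibility.

\begin{corollary}
An $n$-dimensional space group $\Gamma$ is $\integers$-reducible if and only if
$E^n/\Gamma$ has a nonconstant submetry with an infinite fiber.
\end{corollary}

For example, if $\Gamma$ belongs to one of the 35 cubic isomorphism types in dimension 3,
then every partition of $E^3/\Gamma$ into at least two closed equidistant sets consists of finite sets.

Finally, we extend the uniqueness assertion in Theorem 14 of \cite{R-T} from geometric fiber bundles to submetries.

\begin{corollary}
Let $\Gamma$ be an $n$-dimensional space group with first Betti number $\beta_1$.
If $E^n/\Gamma$ has a submetry onto a space homeomorphic to an $m$-torus, then $m\leq\beta_1$.
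For $m=\beta_1$, there is exactly one such submetry with connected fibers, up to an isometry of the base.
\end{corollary}
\begin{proof}
By Theorem \ref{T:space}, the base is $(E^n/V)/\Delta$ with $\dim(E^n/V)=m$.
This space is the quotient of a torus by the point group of $\Delta$,
and so its first Betti number is the dimension of the subspace fixed by that group.
Hence the point group is trivial, and $\Gamma/\Nu$ is free abelian of rank $m$.
Thus $m\leq\beta_1$. If $m=\beta_1$, then $\Nu$ must be the preimage in $\Gamma$
of the torsion subgroup of $\Gamma/[\Gamma,\Gamma]$, and connected fibers force $\Delta=\Gamma/\Nu$.
This subgroup does determine a fibration over a $\beta_1$-torus by Theorem 14 of \cite{R-T}.
\end{proof}

\end{document}
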